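# Bounded solutions of quasilinear Schrödinger equations without a sign condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candela, Salvatore and Sportelli found a nontrivial bounded solution of the modified Schrödinger equation with coefficient $A(x,u)$, assuming a lower and an upper bound on $tA_t/A$. We show that the lower bound, the customary sign condition, can be deleted. If the nonlinearity carries a parameter, then for almost every value of the parameter the upper bound and the Ambrosetti–Rabinowitz condition can be deleted too. The results hold for general Lagrangians, on bounded or unbounded domains, and give a solution of each sign. Under our hypotheses unbounded solutions may exist and the weak Cerami–Palais–Smale condition may fail. The proof shows instead that almost optimal mountain pass paths can be chosen pointwise increasing and uniformly bounded.

## 1. Introduction

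### 1.1. Known results

Let $N\ge2$ and $p>1$. Put $p^*=Np/(N-p)$ if $p<N$ and $p^*=\infty$ otherwise. Consider

$$-\operatorname{div}(A(x,u)|\nabla u|^{p-2}\nabla u)+\tfrac1pA_t(x,u)|\nabla u|^p+V(x)|u|^{p-2}u=\lambda g(x,u)\quad\text{in }\mathbb R^N, \tag{1.1}$$

and write $G(x,t)=\int_0^tg(x,s)\,ds$. Candela, Salvatore and Sportelli [8, Theorem 4.4] proved that (1.1) with $\lambda=1$ has a nontrivial bounded weak solution under the following hypotheses.

- $(V_1)$ $\operatorname{ess\,inf}V>0$.
- $(V_2)$ $\int_{B_1(x)}1/V\to0$ as $|x|\to\infty$.
- $(V_3)$ $V\in L^\infty_{\rm loc}$.
- $(h_0),(h_1)$ $A$ is measurable in $x$ and $C^1$ in $t$, and $A,A_t$ are bounded for bounded $t$.
- $(h_2)$ $A\ge\alpha_0>0$, normalized so that $\alpha_0\le1$.
- $(h_3)$ $(\mu-p)A-tA_t\ge\alpha_1A$, with $\mu>p$ and $\alpha_1>0$.
- $(h_4)$ $pA+tA_t\ge\alpha_2A$, with $\alpha_2>0$.
- $(g_0),(g_1)$ $g$ is Carathéodory and $|g|\le a_1|t|^{p-1}+a_2|t|^{q-1}$, with $q\ge p$.
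- $(g_2)$ As $t\to0$, $g/(|t|^{p-2}t)$ converges uniformly to a number less than $\alpha_0/\tau_p^p$. Here $\int|u|^p\le\tau_p^p\int(|\nabla u|^p+V|u|^p)$.
- $(g_3)$ $0<\mu G\le tg$ for $t\ne0$.
- Subcritical growth: $q<p^*$.

Salvatore and Sportelli [16] extended this theorem to $(p,q)$-operators and obtained infinitely many solutions under symmetry. They retain $(V_3)$, $(h_3)$, $(h_4)$ and $(g_3)$. Mennuni and Salvatore [13] treat general Lagrangians with sub-$p$-linear $g$.

Conditions like $(h_4)$ are standard on bounded domains as well. Arcoya and Boccardo [1] and Canino [9] assume $tA_t\ge0$. Candela and Palmieri [6] use $(h_4)$ for large $|t|$. Conditions of this type are also used for supercritical growth [7] and for problems without the Ambrosetti–Rabinowitz condition [5]. The monotonicity trick for radial problems in [15] requires $tA_t\geq0$. For $p=2$, a bounded domain and a power nonlinearity, Pellacci [14] replaces the sign condition by a bound $|A_t(x,t)|\le\beta(t)$ with an integrability condition on $\beta$. I know of no earlier result for general $x$-dependent coefficients in which $(h_4)$ is removed without a substitute.

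### 1.2. New results

Let $\Omega\subset\mathbb R^N$ be a nonempty open set and $0\le V\in L^1_{\rm loc}(\Omega)$. We write $|\cdot|_s$ for the norm of $L^s(\Omega)$ and set

$$W=\Big\{u\in W^{1,p}_0(\Omega):\int V|u|^p<\infty\Big\},\qquad \|u\|^p=\int(|\nabla u|^p+V|u|^p),$$

$$X=W\cap L^\infty(\Omega),\qquad\|u\|_X=\|u\|+|u|_\infty,\qquad X_+=\{u\in X:u\ge0\}.$$

We study the Dirichlet problem

$$-\operatorname{div}L_\xi(x,u,\nabla u)+L_t(x,u,\nabla u)+V|u|^{p-2}u=\lambda g(x,u)\quad\text{in }\Omega. \tag{$P_\lambda$}$$

Equation (1.1) is the case $\Omega=\mathbb R^N$, $L=\frac1pA(x,t)|\xi|^p$. All hypotheses below hold for a.e. $x$, uniformly in $x$.

**(V)** $(W,\|\cdot\|)$ embeds compactly in $L^p(\Omega)$.

**(L1)** $L$ is measurable in $x$, $C^1$ in $(t,\xi)$ and strictly convex in $\xi$. For every $\rho>0$,
$$|L|+|L_t|\le C_\rho|\xi|^p,\qquad|L_\xi|\le C_\rho|\xi|^{p-1}\qquad\text{if }|t|\le\rho .$$

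**(L2)** $L(x,t,\xi)\ge a(|t|)^p|\xi|^p$, where $a:[0,\infty)\to(0,\infty)$ is continuous and $\Theta(t):=\int_0^ta\to\infty$ as $t\to\infty$.

**(G)** $g$ is Carathéodory, and for every $\rho>0$ we have $|g(x,t)|\le C_\rho|t|^{p-1}$ if $|t|\le\rho$. For some finite $r\in(p,p^*]$,
$$g(x,t)=o\big(a(|t|)\,\Theta(|t|)^{r-1}\big)\qquad\text{as }|t|\to\infty .$$

Condition (V) holds whenever $\Omega$ is bounded. It also holds on $\mathbb R^N$ under $(V_1)$ and $(V_2)$, by a theorem of Benci and Fortunato ([2]; see [8, Theorem 3.2]).

Define
$$\Phi(u)=\int\Big(L(x,u,\nabla u)+\tfrac1pV|u|^p\Big),\qquad\Psi(u)=\int G(x,u),\qquad J_\lambda=\Phi-\lambda\Psi .$$
As in [8], a *bounded solution* of $(P_\lambda)$ is a critical point of $J_\lambda$ in $X$. It is in particular a distributional solution. Finally, put
$$\lambda_1=\inf_{u\in W\setminus\{0\}}\frac{\int(pL(x,0,\nabla u)+V|u|^p)}{\int|u|^p}>0,\qquad\bar\alpha=\limsup_{t\to0}\ \operatorname*{ess\,sup}_x\frac{pG(x,t)}{|t|^p}.$$

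**Theorem A.** *Assume (V), (L1), (L2), (G) and $\bar\alpha<\lambda_1$. Suppose there are $R>0$ and $\mu>\nu\ge p$ such that*
$$L_\xi\cdot\xi\le\nu L,\qquad L_\xi\cdot\xi+tL_t\le\nu L,\qquad0<\mu G\le tg\qquad\text{for }|t|\ge R. \tag{AR}$$
*Then $(P_1)$ has bounded solutions $u_+\ge0$ and $u_-\le0$ with $J_1(u_\pm)>0$.*

No lower bound on $tL_t$ is imposed as $|t|\to\infty$. The next theorem imposes no upper bound either, and no Ambrosetti–Rabinowitz condition.

**Theorem B.** *Assume only (V), (L1), (L2) and (G). Let $I$ be the set of $\lambda>0$ such that $\lambda\bar\alpha<\lambda_1$ and $\inf_{X_+}J_\lambda<0$. For almost every $\lambda\in I$, problem $(P_\lambda)$ has a bounded solution $u\in X_+$ with $J_\lambda(u)>0$. The same holds with $-X_+$ in place of $X_+$.*

**Corollary C.** *Let $V\in L^1_{\rm loc}(\mathbb R^N)$. Assume $(V_1),(V_2),(h_0),(h_1),(g_0),(g_1)$, and that for some $s>-1$ and $\alpha_0\in(0,1]$,*
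$$A(x,t)\ge\alpha_0(1+|t|)^{sp},\qquad q<(1+s)p^*.$$

1. *If $(g_2)$ holds, and $(h_3)$ and $(g_3)$ hold for large $|t|$, then (1.1) with $\lambda=1$ has nontrivial bounded solutions $u_+\ge0$ and $u_-\le0$.*
2. *Suppose instead that $A\le C(1+|t|)^m$ for some $m\ge0$. Suppose also that, uniformly in $x$, $g=o(|t|^{p-1})$ as $t\to0$ and $G/|t|^{p+m}\to\infty$ as $|t|\to\infty$. Then two such solutions exist for almost every $\lambda>0$.*

With $s=0$, part 1 contains the main theorem of [8]. It deletes $(h_4)$, replaces $(V_3)$ by local integrability, needs $(h_3)$ and $(g_3)$ only at infinity, and gives two solutions. Taking $s>0$ allows supercritical growth, and $s<0$ allows degenerate coefficients. Part 2 applies, for example, to $A=2+\sin(x_1+t^2)$, which violates $(h_3)$, $(h_4)$ and the condition of [14].

The growth condition is sharp in the sense that $o$ cannot be replaced by $O$ in (G). Indeed, for $p=2<N$, $A=1$, $V=1+|x|^2$ and $g=|t|^{2^*-2}t$, Pohozaev's identity forces $u=0$. I do not know whether the exceptional set in Theorem B can be nonempty, or whether the infinite multiplicity in [16] survives without $(h_4)$.

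### 1.3. Method

The role of $(h_4)$ in earlier work is to give an $L^\infty$ bound from the equation. Section 7 shows that no such bound exists without it. Minimizers, however, are bounded by direct comparison of energies, as in Giaquinta and Giusti [11]. We transfer this property to mountain pass points in two steps.

First we make an almost optimal path pointwise increasing, so that it lies below its endpoint. Then we cut the whole path with a single minimizer, which does not raise the energy.

The first step adapts the uncrossing idea behind monotonicity in graph searching [3] and nested sweepouts for minimal hypersurfaces [10]. Theorem B also uses a variant of the monotonicity trick of Struwe and Jeanjean [12].

## 2. Preliminaries

Assume (V), (L1), (L2) and (G) throughout Sections 2–6. The hypotheses of both theorems are preserved on passing to $L(x,-t,-\xi)$ and $-g(x,-t)$. It therefore suffices to find nonnegative solutions, and we redefine $g(x,t)=0$ for $t<0$.

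Fix $\kappa_0>0$ with $\bar\alpha<\kappa_0\lambda_1$. For $\kappa\ge\kappa_0$ put
$$F=F_\kappa=\kappa\Phi-\Psi=\kappa J_{1/\kappa}.$$

We write $\vee,\wedge$ for the pointwise maximum and minimum. These operations are continuous on $X$. Let $[v,w]=\{u\in X:v\le u\le w\}$, and let $T_ku=u\wedge k$ for $u\in X_+$ and $k\ge0$. Since $\nabla u=\nabla v$ a.e. on $\{u=v\}$,
$$F(u\vee v)+F(u\wedge v)=F(u)+F(v). \tag{2.1}$$
As $F(u\wedge0)\ge0$, this gives $F(u^+)\le F(u)$.

Let $u\in X_+$ and $k>0$. From $L(x,t,0)=0$, (L2) and (V) we get
$$\Phi(u)-\Phi(T_ku)\ge\int_{\{u>k\}}|\nabla\Theta(u)|^p,\qquad\|T_ku\|^p+|T_ku|_p^p\le C(k)\,\Phi(u). \tag{2.2}$$

We use two standard inequalities for $f\in W^{1,p}_0(\Omega)$:
$$|f|_r^p\le S\int(|\nabla f|^p+|f|^p),\qquad|f|_p^p\le C\,|\{f\ne0\}|^{p/N}|\nabla f|_p^p. \tag{2.3}$$
By (2.2), both $|\Theta(T_1u)|_p^p$ and $|\{u>1\}|$ are at most $C\Phi(u)$. Also $|\nabla\Theta(u)|_p^p\le\Phi(u)$. Apply the second inequality of (2.3) to $(\Theta(u)-\Theta(1))^+$, and then the first to $\Theta(u)$. This yields
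$$\int\Theta(u)^r\le D(\Phi(u)),\qquad D(s):=C(s+s^{1+p/N})^{r/p}. \tag{2.4}$$
Note that $D(s)=o(s)$ as $s\to0$.

For $k>0$ let
$$\omega(k)=\operatorname*{ess\,sup}_x\ \sup_{t\ge k}\frac{|g(x,t)|}{a(t)\Theta(t)^{r-1}}.$$
By (G), $\omega$ is finite and nonincreasing, and $\omega(k)\to0$ as $k\to\infty$. For $t\ge k$ we have $\int_k^t|g(x,s)|\,ds\le\omega(k)\Theta(t)^r$. Hence
$$|\Psi(u)-\Psi(T_ku)|\le\omega(k)\int_{\{u>k\}}\Theta(u)^r\le\omega(k)D(\Phi(u)). \tag{2.5}$$
In the same way, $\widehat G(x,t):=\int_0^t|g(x,s)|\,ds$ satisfies
$$\int\widehat G(x,u)\le C\Phi(u)+\omega(1)D(\Phi(u)). \tag{2.6}$$

**Lemma 1.**

(a) *$\Phi,\Psi\in C^1(X)$. If $u_n\to u$ in $W$ and $\sup_n|u_n|_\infty<\infty$, then $F(u_n)\to F(u)$, and $F'(u_n)\to F'(u)$ in $X'$.*

(b) *If $w_0,w\in X_+$ and $w_0\le w$, then $F$ attains its minimum on $[w_0,w]$.*

(c) *There are $c_0,\rho_0>0$ such that $F_\kappa(u)\ge c_0\Phi(u)$ whenever $\kappa\ge\kappa_0$, $u\in X_+$ and $\Phi(u)\le\rho_0$.*

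*Proof.* (a) Dominated convergence gives the Gâteaux derivatives
$$\langle\Phi'(u),v\rangle=\int\big(L_\xi(x,u,\nabla u)\cdot\nabla v+L_t(x,u,\nabla u)v+V|u|^{p-2}uv\big),\qquad\langle\Psi'(u),v\rangle=\int g(x,u)v .$$
Every subsequence of $(u_n)$ has a further subsequence along which $(u_n,\nabla u_n)$ converges a.e. and $|\nabla u_n|^p+(1+V)|u_n|^p$ has an integrable majorant. Along it, by (L1) and (G):

- the terms $L$, $L_t$ and $G$ converge in $L^1$;
- the terms $L_\xi$ and $g$ converge in $L^{p'}$;
- $|u_n|^{p-2}u_n$ converges in $L^{p'}(V\,dx)$.

This proves (a).

(b) Let $(u_n)$ be a minimizing sequence. Since $|G(x,u_n)|\le Cw^p$, the numbers $\Phi(u_n)$ are bounded. By (2.2) with $k>|w|_\infty$, the sequence is bounded in the reflexive space $W$. A subsequence converges weakly and a.e. to some $u\in[w_0,w]$, and $\Psi(u_n)\to\Psi(u)$. By convexity,
$$L(x,u_n,\nabla u_n)\ge L(x,u_n,\nabla u)+L_\xi(x,u_n,\nabla u)\cdot\nabla(u_n-u).$$
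Here $L(x,u_n,\nabla u)$ converges in $L^1$ and $L_\xi(x,u_n,\nabla u)$ converges in $L^{p'}$. Together with Fatou's lemma for the potential term, this gives $\Phi(u)\le\liminf\Phi(u_n)$.

(c) Choose $\beta>0$ with $\bar\alpha<\beta<\kappa_0\lambda_1$. By (L1) and (L2), $L(x,t,\xi)\ge(1-C\delta)L(x,0,\xi)$ for $0\le t\le\delta\le1$. For a small fixed $\delta$ and some $c_0>0$ we therefore have
$$\Psi(T_\delta u)\le\frac\beta p|T_\delta u|_p^p\le\frac{\beta}{(1-C\delta)\lambda_1}\Phi(T_\delta u)\le(\kappa_0-2c_0)\Phi(u).$$
By (2.5), $F_\kappa(u)\ge2c_0\Phi(u)-\omega(\delta)D(\Phi(u))$. The claim follows from $D(s)=o(s)$. ∎

## 3. Bounded paths give critical points

The next lemma is the exponential test function argument of Boccardo, Murat and Puel [4].

**Lemma 2.** *If $(u_n)$ is bounded in $X$ and $F'(u_n)\to0$ in $X'$, then a subsequence converges in $W$ to some $u\in X$. Moreover $F'(u)=0$, and $F(u_n)\to F(u)$ along this subsequence.*

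*Proof.* Passing to a subsequence, $u_n\to u\in X$ weakly in $W$, strongly in $L^p$, and a.e. Put
$$z_n=u_n-u,\quad Q_n=L_\xi(x,u_n,\nabla u_n),\quad\widetilde Q_n=L_\xi(x,u_n,\nabla u),\quad Q=L_\xi(x,u,\nabla u).$$
Then $(Q_n)$ is bounded in $L^{p'}$ and $\widetilde Q_n\to Q$ in $L^{p'}$.

Convexity gives $L_\xi\cdot\xi\ge L$. Since $(u_n)$ is uniformly bounded, there are $\alpha,\Lambda>0$ with
$$Q_n\cdot\nabla u_n\ge\alpha|\nabla u_n|^p,\qquad|L_t(x,u_n,\nabla u_n)|\le\Lambda\,Q_n\cdot\nabla u_n .$$
Let $\psi(t)=\operatorname{sign}(t)(e^{\Lambda|t|}-1)/\Lambda$, so that $\psi'=1+\Lambda|\psi|$. The functions $\psi(z_n)$ are bounded in $X$ and tend to $0$ in $L^p$. Hence $\langle\Psi'(u_n),\psi(z_n)\rangle\to0$, and so $\langle\Phi'(u_n),\psi(z_n)\rangle\to0$. Pointwise,
$$\psi'(z_n)Q_n\cdot\nabla z_n+L_t(x,u_n,\nabla u_n)\psi(z_n)\ge Q_n\cdot\nabla z_n-\Lambda|\psi(z_n)|\,Q_n\cdot\nabla u .$$
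Define the nonnegative functions
$$d_n=(Q_n-\widetilde Q_n)\cdot\nabla z_n,\qquad e_n=V(|u_n|^{p-2}u_n-|u|^{p-2}u)z_n .$$
Using $\psi(t)/t\ge1$, we obtain
$$\int(d_n+e_n)\le o(1)+\Lambda\int|\psi(z_n)|\,Q_n\cdot\nabla u-\int\widetilde Q_n\cdot\nabla z_n-\int V|u|^{p-2}u\,\psi(z_n).$$
The right side tends to $0$. Indeed $\psi(z_n)\nabla u\to0$ in $L^p$, $\nabla z_n\rightharpoonup0$ in $L^p$, and $\psi(z_n)\rightharpoonup0$ in $L^p(V\,dx)$.

Pass to a subsequence with $d_n\to0$ a.e. Since
$$d_n\ge\alpha|\nabla u_n|^p-C|\nabla u_n|^{p-1}|\nabla u|-C|\nabla u|^{p-1}|\nabla u_n|,$$
the sequence $\nabla u_n(x)$ is bounded for a.e. $x$. Each of its cluster points $\xi$ satisfies $(L_\xi(x,u,\xi)-Q)\cdot(\xi-\nabla u)=0$, so $\xi=\nabla u(x)$ by strict convexity. Thus $\nabla u_n\to\nabla u$ a.e., and $Q_n\rightharpoonup Q$ in $L^{p'}$.

The nonnegative functions $f_n=Q_n\cdot\nabla u_n+V|u_n|^p$ converge a.e. to $f=Q\cdot\nabla u+V|u|^p$, and
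$$\int f_n=\int(d_n+e_n)+\int\big(Q_n\cdot\nabla u+V|u_n|^{p-2}u_nu\big)+\int\big(\widetilde Q_n\cdot\nabla z_n+V|u|^{p-2}uz_n\big)\to\int f .$$
Since $|\nabla z_n|^p+V|z_n|^p\le C(f_n+f)$, generalized dominated convergence gives $\|z_n\|\to0$. Lemma 1(a) completes the proof. ∎

From now on, a *path* is a continuous map $\gamma:[0,1]\to X_+$ with $\gamma(0)=0$. It is *increasing* if $\gamma(s)\le\gamma(s')$ whenever $s\le s'$. We write $\max_\gamma F=\max_sF(\gamma(s))$.

**Lemma 3.** *Let $\emptyset\ne Z\subset X_+$ and suppose that $b:=\inf\{\max_\gamma F:\gamma(1)\in Z\}>0$. Suppose there are positive numbers $\varepsilon_n\to0$ and paths $\gamma_n$ ending in $Z$ such that*
$$\max_{\gamma_n}F\le b+\varepsilon_n,\qquad F(\gamma_n(1))<b-2\varepsilon_n,\qquad\sup_{n,s}\|\gamma_n(s)\|_X<\infty .$$
*Then $F$ has a critical point $u\in X_+$ with $F(u)=b$.*

*Proof.* We use the quantitative deformation lemma [17, Lemma 2.3], which holds for a $C^1$ functional on any Banach space. Given $\Sigma\subset X$ and $\varepsilon,\delta>0$, let
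$$\mathcal N=\{u:|F(u)-b|\le2\varepsilon,\ \operatorname{dist}(u,\Sigma)\le2\delta\}.$$
The lemma says that if $\|F'\|_{X'}\ge8\varepsilon/\delta$ on $\mathcal N$, then there is a continuous $\eta:X\to X$ that is the identity outside $\mathcal N$ and maps $\Sigma\cap\{F\le b+\varepsilon\}$ into $\{F\le b-\varepsilon\}$.

Take $n$ with $2\varepsilon_n<b$, and let $\Sigma=\gamma_n([0,1])$, $\varepsilon=\varepsilon_n$, $\delta=\sqrt{\varepsilon_n}$. Such a map $\eta$ would fix both endpoints of $\gamma_n$. Then $(\eta\circ\gamma_n)^+$ would be a path ending in $Z$ on which $F\le b-\varepsilon_n$, which is impossible.

Hence there is $u_n\in\mathcal N$ with $\|F'(u_n)\|_{X'}<8\sqrt{\varepsilon_n}$. The sequence $(u_n)$ is bounded in $X$, satisfies $F(u_n)\to b$, and has $\operatorname{dist}(u_n,X_+)\to0$. Apply Lemma 2. ∎

## 4. Making paths increasing and uniformly bounded

This section contains the main argument. It does not use the derivative of $F$.

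**Lemma 4 (cutting).** *Let $0\le w_0\le w$, and let $v$ minimize $F$ on $[w_0,w]$. Then $F(u\wedge v)\le F(u)$ for every $u\in[0,w]$. In particular, if $\gamma$ is an increasing path ending at $w$, then $\gamma\wedge v$ is an increasing path ending at $v$, and $F(\gamma(s)\wedge v)\le F(\gamma(s))$ for all $s$.*

*Proof.* We have $u\vee v\in[w_0,w]$, so $F(u\vee v)\ge F(v)$. Now use (2.1). ∎

**Lemma 5 (increasing paths).** *Let $\gamma$ be a path and $\ell>\max_\gamma F$. There is an increasing path $\tilde\gamma$ with*
$$\max_{\tilde\gamma}F\le\ell,\qquad\tilde\gamma(1)\ge\gamma(1),\qquad F(\tilde\gamma(1))\le F(\gamma(1)).$$

*Proof.* By compactness, $F<\ell$ on the $\delta$-neighbourhood of $\gamma([0,1])$ in $X$ for some $\delta>0$. Choose points $u_0=0,u_1,\dots,u_n=\gamma(1)$ on $\gamma$ with $\|u_{i+1}-u_i\|_X<\delta$. Call $v$ *reachable* if it is the endpoint of an increasing path on which $F\le\ell$.

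We construct by induction reachable functions $v_i\ge u_i$ such that $v_i$ minimizes $F$ on $[u_i,v_i]$. Start with $v_0=0$. Given $v_i$, put
$$y_s=u_i+s(u_{i+1}-u_i)^+,\qquad0\le s\le1 .$$
Then $\|y_s-u_i\|_X<\delta$, so $F(y_s)<\ell$. Since $y_s\wedge v_i\in[u_i,v_i]$, identity (2.1) gives
$$F(y_s\vee v_i)=F(y_s)+F(v_i)-F(y_s\wedge v_i)\le F(y_s)<\ell .$$
The curve $s\mapsto y_s\vee v_i$ is continuous and increasing, and it starts at $v_i$. Hence $w:=y_1\vee v_i$ is reachable. Moreover $w\ge u_{i+1}$.

By Lemma 1(b), $F$ has a minimizer $v_{i+1}$ on $[u_{i+1},w]$. It is reachable by Lemma 4. It also minimizes $F$ on the smaller interval $[u_{i+1},v_{i+1}]$, which completes the induction.

Finally, $v_n$ is reachable, $v_n\ge u_n$, and $F(v_n)\le F(u_n)$. ∎

**Proposition 6 (uniform bound).** *Given $M,\ell>0$ and $k\ge0$, there is a constant $C^*$ with the following property. Let $\kappa\ge\kappa_0$, and let $\gamma$ be an increasing path with endpoint $w$ such that $\Phi(w)\le M$ and $\max_\gamma F_\kappa\le\ell$. Then there is a path $\hat\gamma$ with*
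$$T_k\hat\gamma(1)=T_kw,\qquad F_\kappa(\hat\gamma(s))\le F_\kappa(\gamma(s)),\qquad\|\hat\gamma(s)\|_X\le C^*\qquad(0\le s\le1).$$

*Proof.* Let $v$ minimize $F_\kappa$ on $[T_kw,w]$, and put $\hat\gamma=\gamma\wedge v$. Then $T_kv=T_kw$, and Lemma 4 gives the energy inequality. It remains to prove the bound. No constant below depends on $\gamma$ or $\kappa$.

*Step 1: $v$ is uniformly bounded.* Put $z=\Theta(v)$. Since $v\le w$, (2.4) gives $\int z^r\le D_0:=D(M)$.

For $h>k$ we have $T_hv\in[T_kw,w]$, so $F_\kappa(v)\le F_\kappa(T_hv)$. By (2.2) and (2.5), with $t=\Theta(h)$,
$$\kappa_0\int_{\{z>t\}}|\nabla z|^p\le\omega(h)\int_{\{z>t\}}z^r .$$
Also $\int((z-t)^+)^p\le t^{p-r}\int_{\{z>t\}}z^r$. So for $t\ge H>\Theta(k)$, (2.3) gives
$$|(z-t)^+|_r^p\le\epsilon(H)\int_{\{z>t\}}z^r,\qquad\epsilon(H):=S\Big(\frac{\omega(\Theta^{-1}(H))}{\kappa_0}+H^{p-r}\Big). \tag{4.1}$$
Note that $\epsilon(H)\to0$ as $H\to\infty$.

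We now run De Giorgi's iteration. Set $t_j=(2-2^{-j})H$ and $Y_j=\int((z-t_j)^+)^r$ for $j\ge0$. On $\{z>t_{j+1}\}$ we have $z\le2^{j+2}(z-t_j)$. Put $\theta=r/p-1>0$ and $E=2^{r^2/p}$. Then (4.1) with $t=t_{j+1}$ yields
$$Y_{j+1}\le(4^r\epsilon(H))^{r/p}\,E^j\,Y_j^{1+\theta}.$$
Fix $H$ so large that $(4^r\epsilon(H))^{r/p}D_0^\theta\le E^{-1/\theta}$. Since $Y_0\le D_0$, induction gives $Y_j\le E^{-j/\theta}D_0\to0$. Hence $z\le2H$, that is,
$$v\le K:=\Theta^{-1}(2H).$$

*Step 2: the bound in $W$.* We have $0\le\hat\gamma(s)\le v\le T_Kw$. By (G) and (2.2),
$$|\Psi(\hat\gamma(s))|\le C_K|T_Kw|_p^p\le C .$$
Therefore $\kappa_0\Phi(\hat\gamma(s))\le\ell+C$. Since $\hat\gamma(s)=T_K\hat\gamma(s)$, (2.2) bounds $\|\hat\gamma(s)\|$. ∎

## 5. Proof of Theorem A

Take $\kappa=\kappa_0=1$, so that $F=J_1$. For $u\in X_+$ and $\tau\ge0$ define
$$u^\tau=T_Ru+e^\tau(u-R)^+ .$$
This is an increasing $C^1$ curve in $X$, with $u^0=u$ and $\frac d{d\tau}u^\tau=(u^\tau-R)^+$.

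**Step 1: two differential inequalities.** For $t>R$, (AR) gives
$$L_\xi\cdot\xi+(t-R)L_t=\tfrac Rt\,L_\xi\cdot\xi+\big(1-\tfrac Rt\big)(L_\xi\cdot\xi+tL_t)\le\nu L .$$
Since $\nu\ge p$, it follows that for all $u\in X_+$,
$$\langle\Phi'(u),(u-R)^+\rangle\le\nu\Phi(u),\qquad\text{and hence}\qquad\Phi(u^\tau)\le e^{\nu\tau}\Phi(u). \tag{5.1}$$

Let $\sigma=(\mu-\nu)/3$ and $R'=\mu R/\sigma$. For $t\ge R'$ we have $(t-R)g\ge(\mu-\sigma)G$. For $0\le t\le R'$ we have $(t-R)^+g\ge0$ and $G\le Ct^p$. Thus
$$(\mu-\sigma)\Psi(u)-\langle\Psi'(u),(u-R)^+\rangle\le C|T_{R'}u|_p^p .$$
By (V), the unit ball of $W$ is relatively compact in $L^p$. So for each $\varepsilon>0$ there is a ball $B$ such that $\int_{\Omega\setminus B}|f|^p\le\varepsilon\|f\|^p$ for all $f\in W$. By (2.2),
$$|T_{R'}u|_p^p\le\varepsilon\,C(R')\Phi(u)+(R')^p|B| .$$
Choosing $\varepsilon$ small, we get a constant $C_0$ with
$$\langle\Psi'(u),(u-R)^+\rangle\ge(\nu+2\sigma)\Psi(u)-\sigma\Phi(u)-C_0 .$$
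Combined with (5.1), this gives
$$\langle F'(u),(u-R)^+\rangle\le(\nu+\sigma)F(u)-\sigma\Psi(u)+C_0\qquad(u\in X_+). \tag{5.2}$$

**Step 2: the minimax level.** Let $Z=\{u\in X_+:F(u)<0\}$. By (AR), $G(x,t)\ge G(x,R)(t/R)^\mu>0$ for $t\ge R$. Fix $u\in X_+$ with $|\{u>R\}|>0$. Since $u^\tau\ge e^\tau(u-R)^+$, we get $\Psi(u^\tau)\ge c_1e^{\mu\tau}-c_2$ with $c_1>0$. By (5.1), $F(u^\tau)\to-\infty$, so $Z\ne\emptyset$.

By Lemma 1(c), every path ending in $Z$ meets $\{\Phi=\rho_0\}$. Therefore
$$b:=\inf\{\max_\gamma F:\gamma(1)\in Z\}\ge c_0\rho_0>0 .$$

**Step 3: controlling the endpoint.** Put $\ell=b+1$, and fix $M>0$ so large that
$$(\nu+\sigma)\ell-\sigma(M-\ell)+C_0\le-(\ell+1).$$
Suppose $u\in X_+$, $\Phi(u)=M$ and $F(u)\le\ell$. Since $g>0$ for $t\ge R$, we have $\Psi(u^\tau)\ge\Psi(u)\ge M-\ell$. By (5.2), $\frac d{d\tau}F(u^\tau)\le-(\ell+1)$ whenever $F(u^\tau)\le\ell$. Hence
$$F(u^\tau)\ \text{decreases in }\tau,\qquad F(u^1)\le-1,\qquad\Phi(u^1)\le e^\nu M. \tag{5.3}$$

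**Step 4: conclusion.** Let $0<\varepsilon_n<\min\{1,b/2\}$ with $\varepsilon_n\to0$. Lemma 5 gives increasing paths ending in $Z$ on which $F\le b+\varepsilon_n$.

If the endpoint of such a path has $\Phi>M$, stop the path at a point $u$ with $\Phi(u)=M$ and continue along $u^\tau$ for $0\le\tau\le1$. Otherwise leave the path unchanged. By (5.3), in both cases we obtain an increasing path on which $F\le b+\varepsilon_n$, and whose endpoint lies in $Z\cap\{\Phi\le e^\nu M\}$.

Apply Proposition 6 with $k=0$ and with $e^\nu M$ in place of $M$. The resulting paths are uniformly bounded in $X$, end in $Z$, and satisfy $F\le b+\varepsilon_n$. At their endpoints $F<0<b-2\varepsilon_n$. Lemma 3 gives a critical point $u_+\in X_+$ with $J_1(u_+)=b>0$. ∎

## 6. Proofs of Theorem B and Corollary C

Without (AR) we cannot descend to negative energy as in (5.3). Instead, we also allow paths to end on a distant set that is preserved by the operations of Section 4. The monotonicity trick shows that, for most parameters, such endpoints lie below the minimax level.

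**Proof of Theorem B.** The set $\{1/\lambda:\lambda\in I\}$ is a countable union of intervals $(\kappa_0,\kappa_1)$, with $\kappa_0>0$, such that $\bar\alpha<\kappa_0\lambda_1$ and $F_{\kappa_1}(u_*)<0$ for some $u_*\in X_+$. Fix one such interval and put $B=\max_{0\le s\le1}F_{\kappa_1}(su_*)$.

Let $\mathcal E$ be the set of $\kappa\in(\kappa_0,\kappa_1)$ for which $F_\kappa$ has no critical point in $X_+$ at a positive level. We show that $\mathcal E$ has outer measure at most $B/d$ for every $d>0$. This proves the theorem.

**Step 1: the minimax class.** Fix $d>0$. By (2.6) there is $m>0$ such that, for $u\in X_+$,
$$\int\widehat G(x,u)\ge m\quad\Longrightarrow\quad\Phi(u)>\max\{\rho_0,\,3(d+2)\}. \tag{6.1}$$
Put $M=(m+B+2)/\kappa_0$, and choose $k>0$ with $\omega(k)D(M)\le1$. For $\kappa\in[\kappa_0,\kappa_1]$ define
$$P(u)=\int\widehat G(x,T_ku),\qquad Z_\kappa=\{u\in X_+:F_\kappa(u)<0\ \text{ or }\ P(u)\ge m\},$$
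$$b(\kappa)=\inf\{\max_\gamma F_\kappa:\gamma(1)\in Z_\kappa\}.$$
The functional $P$ is nondecreasing for the pointwise order, and
$$\Psi(T_ku)\le P(u)\le\int\widehat G(x,u).$$

By Lemma 1(c) and (6.1), $\Phi>\rho_0$ on $Z_\kappa$. Also $u_*\in Z_\kappa$. Thus $c_0\rho_0\le b(\kappa)\le B$.

As $\kappa$ increases, $F_\kappa$ increases and $Z_\kappa$ shrinks, so $b$ is nondecreasing. Hence $b'$ exists a.e. and $\int_{\kappa_0}^{\kappa_1}b'\le B$. Outside a set of measure at most $B/d$, the derivative $b'(\kappa)$ exists and is at most $d$. It remains to show that such a $\kappa$ is not in $\mathcal E$.

**Step 2: uniformly bounded paths.** We claim that for all $\kappa\in[\kappa_0,\kappa_1]$ and $h\in(0,1]$ there is a path $\gamma$ with
$$\gamma(1)\in Z_\kappa,\qquad\max_\gamma F_\kappa\le b(\kappa)+h,\qquad\sup_s\|\gamma(s)\|_X\le C^*, \tag{6.2}$$
where $C^*$ does not depend on $\kappa$ or $h$.

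Lemma 5 gives an increasing path with the first two properties. Indeed, that lemma raises the endpoint without raising its energy, so the endpoint stays in $Z_\kappa$.

If this endpoint has $\Phi>M$, stop the path at a point $w$ with $\Phi(w)=M$. By (2.5),
$$P(w)\ge\Psi(T_kw)\ge\Psi(w)-1=\kappa M-F_\kappa(w)-1\ge\kappa_0M-B-2=m .$$
So in either case we have an increasing path whose endpoint $w$ lies in $Z_\kappa$ and satisfies $\Phi(w)\le M$.

Apply Proposition 6 with these $M$ and $k$, and with $\ell=B+1$. The new endpoint $v$ satisfies $P(v)=P(w)$ and $F_\kappa(v)\le F_\kappa(w)$. Hence $v\in Z_\kappa$, which proves (6.2).

**Step 3: conclusion.** Let $\kappa\in(\kappa_0,\kappa_1)$ with $b'(\kappa)\le d$. Take $h_n\downarrow0$, and put $\kappa_n=\kappa+h_n$ and $\varepsilon_n=(d+2)h_n$. For large $n$, let $\gamma_n$ be given by (6.2) for the pair $(\kappa_n,h_n)$. Then $v_n:=\gamma_n(1)\in Z_{\kappa_n}\subset Z_\kappa$, and for large $n$,
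$$\max_{\gamma_n}F_\kappa\le\max_{\gamma_n}F_{\kappa_n}\le b(\kappa_n)+h_n\le b(\kappa)+\varepsilon_n .$$

If $F_{\kappa_n}(v_n)<0$, then $F_\kappa(v_n)<0<b(\kappa)-2\varepsilon_n$ for large $n$. Otherwise $P(v_n)\ge m$, so $\Phi(v_n)>3(d+2)$ by (6.1), and
$$F_\kappa(v_n)=F_{\kappa_n}(v_n)-h_n\Phi(v_n)<b(\kappa)+\varepsilon_n-3\varepsilon_n=b(\kappa)-2\varepsilon_n .$$
Lemma 3 gives a critical point of $F_\kappa$ in $X_+$ at the level $b(\kappa)>0$. Thus $\kappa\notin\mathcal E$. ∎

**Proof of Corollary C.** Let $L=\frac1pA|\xi|^p$ and $a(t)=(\alpha_0/p)^{1/p}(1+t)^s$. Then (V), (L1) and (L2) hold. At infinity, $a\Theta^{r-1}$ is comparable to $t^{(1+s)r-1}$. So (G) holds for any $r\in(p,p^*)$ with $(1+s)r>q$.

For part 1, $A(x,0)\ge\alpha_0$ and $\alpha_0\le1$ give $\lambda_1\ge\alpha_0/\tau_p^p$. Hence $\bar\alpha<\lambda_1$ by $(g_2)$. Moreover $L_\xi\cdot\xi=pL$, and $(h_3)$ says that $L_\xi\cdot\xi+tL_t\le(\mu-\alpha_1)L$. Thus (AR) holds with $\nu=\max\{p,\mu-\alpha_1\}$, and Theorem A applies.

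For part 2, we have $\bar\alpha=0$. Let $0\ne u\in C_c^\infty(\mathbb R^N)$. As $\tau\to\infty$ we have $\Phi(\tau u)=O(\tau^{p+m})$. Since $G$ is bounded below and $u$ has compact support, Fatou's lemma gives $\Psi(\tau u)/\tau^{p+m}\to\infty$. Therefore $I=(0,\infty)$ for both signs, and Theorem B applies. ∎

## 7. Compactness fails without the sign condition

The proofs in [5, 6, 7, 8, 16] rest on the *weak Cerami–Palais–Smale condition*. It requires that every sequence with $J_1(u_n)$ convergent and $(1+\|u_n\|_X)\|J_1'(u_n)\|_{X'}\to0$ have a subsequence converging in $W$ to a critical point in $X$. The following example is in the spirit of Frehse's unbounded extremals.

**Proposition 7.** *Let $p=2<N$, $2<q<2^*$ and $g=|t|^{q-2}t$. There are $V$ and $A$ satisfying all hypotheses of [8] except $(h_4)$, with $\frac12\le A\le\frac32$ and $A_t$ bounded, such that:*

- *equation (1.1) with $\lambda=1$ has an unbounded distributional solution in $W$;*
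- *the weak Cerami–Palais–Smale condition fails at a positive level.*

*Proof.* Fix $0<\beta<(N-2)/2$, so that $\beta(q-2)<2$ and $\beta q<N$. Write $\varrho=|x|$, and set $U=\varrho^{-\beta}e^{-\varrho^2/2}$ and
$$f=-\frac{\Delta U}U-U^{q-2}=\frac{\beta(N-2-\beta)}{\varrho^2}+N-2\beta-\varrho^2-U^{q-2}.$$
Define
$$V=\max\{1,-f\},\qquad\zeta=\frac{2(f+V)}{(\beta/\varrho+\varrho)^2}.$$
Then $V$ is continuous, equals $1$ near the origin, and is asymptotic to $\varrho^2$ at infinity. So $(V_1)$–$(V_3)$ hold and $U\in W$. The function $\zeta$ is nonnegative, bounded and compactly supported.

For small $\varepsilon>0$, choose $\phi\in C_c^\infty((0,2))$ with $\phi(1)=0$, $\phi'(1)=-1$, $|\phi|\le\varepsilon$ and $\phi'\le\varepsilon$. Put
$$A(x,t)=1+\zeta(x)\,\phi\big(t/U(x)\big).$$
Then $\frac12\le A\le\frac32$. The derivative $A_t$ is bounded, because $U$ is bounded away from zero on the support of $\zeta$. Moreover $tA_t\le2\varepsilon|\zeta|_\infty$, so $(h_3)$ holds with $\mu=q$.

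We have $A(x,U)=1$, $A_t(x,U)=-\zeta/U$ and $|\nabla U|=(\beta/\varrho+\varrho)U$. Therefore, for $x\ne0$,
$$-\Delta U+\tfrac12A_t(x,U)|\nabla U|^2+VU-U^{q-1}=U\Big(f+V-\tfrac12\zeta\,(\beta/\varrho+\varrho)^2\Big)=0 .$$

Let $u_n=U\wedge n$, and define $\varrho_n$ by $U(\varrho_n)=n$. Then $n\le\varrho_n^{-\beta}$ and $\varrho_n\to0$. For large $n$ and $v\in X$, integration by parts gives
$$\langle J_1'(u_n),v\rangle=n\Big(\frac\beta{\varrho_n}+\varrho_n\Big)\int_{\{|x|=\varrho_n\}}v\,d\mathcal H^{N-1}+(n-n^{q-1})\int_{\{|x|<\varrho_n\}}v\,dx .$$
Consequently
$$(1+\|u_n\|_X)\|J_1'(u_n)\|_{X'}\le C\big(\varrho_n^{N-2-2\beta}+\varrho_n^{N-q\beta}\big)\to0,$$
while $u_n\to U$ in $W$ and $U\notin L^\infty$.

Letting $n\to\infty$ with $v\in C_c^\infty(\mathbb R^N)$ fixed shows that $U$ is a distributional solution. Taking $v=u_n$ gives
$$\|U\|^2-|U|_q^q=\tfrac12\int\zeta|\nabla U|^2\ge0 .$$
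Hence $J_1(u_n)\to\frac12\|U\|^2-\frac1q|U|_q^q>0$. ∎

By Corollary C, this same equation has two nontrivial bounded solutions.
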